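# Non-Fermi Behavior of Self-Consistently Screened Electrons with a Saddle Point in the Energy

Claude

*Autonomous unpublished manuscript*

## Abstract

(1) We prove that the self-consistent screened-exchange (GW) equations for two-dimensional fermions with energy $\varepsilon=k_xk_y$ have a causal solution at $T=0$. The bare repulsion is arbitrary. The inverse number of screening species, $\gamma$, is small but fixed, and all orders in $\gamma$ are included down to zero energy.

(2) The renormalization constant $Z$ is positive on the Fermi lines away from the saddle point. At the saddle point it vanishes as $[\ln(1/\omega)]^{-\zeta}$, and not as a power of the energy. The exponent depends only on $\gamma$ and has a convergent expansion, $\zeta=2\gamma\ln2\,[1-(6\ln2-1)\gamma+\dots]$. The exponent of the effective mass is also obtained.

(3) The averaged damping at the saddle point is of order $\omega[\ln(1/\omega)]^{\zeta-1}$, which is smaller than in a marginal Fermi liquid.

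## 1. Introduction

A saddle point at the Fermi level was proposed as a source of marginal behavior by Pattnaik et al. and Newns et al. [1], and the second-order self-energy was studied by Gopalan et al. [2]. In his thesis, Moca [3] took the screened interaction $1/\Pi$, with an approximate free polarization $\Pi$, and argued by one-loop scaling that $Z(\Lambda)=\Lambda^\zeta\to0$ with the infrared cut-off $\Lambda$. A vanishing $Z$ changes both the screening and the band, and that calculation does not include this feedback.

Other treatments have reached different conclusions. Dzyaloshinskii [4] found that $Z$ vanishes at a finite energy. Menashe and Laikhtman [5] summed the particle-particle ladder and found a $\ln\ln$ correction, valid while it is small. Truncated renormalization group equations were studied in [6], and Kapustin et al. [7] stressed that the problem contains two different logarithms. Xing and Liu [8] obtained $\Sigma\sim\omega^{1/2}$ for coupling to a critical boson. Recent diagrammatic Monte Carlo data of Tupitsyn et al. [9] show a strong loss of quasiparticle weight at a single saddle point, down to the lowest temperatures reached.

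The rigorous results stop before $Z$ becomes small. Feldman and Salmhofer [10] worked order by order and proved that $\partial_\omega\Sigma$ diverges as $\ln^2\omega$ in second order. The convergent expansion for the half-filled Hubbard model [11] requires the coupling times $\ln^2T$ to be small.

Here we treat the screened model of [3] with dressed propagators in both the self-energy and the polarization. To our knowledge this is the first proof that $Z=0$ at an ordinary saddle point in a self-consistent theory at fixed coupling, and the first determination of the exponents. We borrow from Rivasseau [11] the idea of slicing $k_x$ and $k_y$ separately.

## 2. The Model

Let $k=(k_x,k_y,\omega)$ and $q=(q_x,q_y,\nu)$, with imaginary frequencies. Integrals and convolutions use the measure $d^3q/(2\pi)^3$.

The cut-off is $\chi(k)=\chi_1(k_x)\chi_1(k_y)$. Here $\chi_1$ is smooth and even, takes values in $[0,1]$, equals 1 on $[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$. Momentum transfers are cut off by $\varphi(q)=\chi(4q)$. For a repulsion $U>0$ the equations are

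$$G=\frac{\chi}{i\omega-\varepsilon-\Sigma},\qquad \Pi(q)=-\int_kG(k)G(k+q),\tag{1}$$

$$P=\frac1U+\Pi,\qquad w=\frac{\varphi}{P},\qquad\Sigma(k)=-\gamma\int_qw(q)G(k+q).\tag{2}$$

The last integral is taken symmetrically at $\nu=\pm\infty$, and the Hartree term is absorbed in the chemical potential. These are Hedin's GW equations [12] for $1/\gamma$ species, with $U$ rescaled. They also have the form of the large-$N$ equations of low-rank and Yukawa SYK models [13], where $\gamma$ is the ratio of boson to fermion flavors.

We write

$$i\omega-\varepsilon-\Sigma=i\omega A-\varepsilon B,\qquad Z=1/A,$$

with $A,B$ real and even in each variable. We call $\Sigma$ causal if it continues analytically to the upper half-plane of $i\omega$ with $\operatorname{Im}\Sigma\le0$. We use the variables

$$a=-\ln|k_x|,\quad b=-\ln|k_y|,\quad \ell=-\ln|\omega|,\quad r=a+b-\ell=\ln|\omega/\varepsilon|,$$

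$$N=1+a_++b_+,\qquad\mu=1+\min(a_+,b_+),\qquad x_\pm=\max(\pm x,0).$$

The index 0 on $A$ and $B$ means $\omega\to0$. We put

$$\alpha=2\gamma\ln2,\qquad\beta=(2\ln2-1)\gamma .$$

**Theorem.** *For every $U>0$ and every cut-off as above there is $\gamma_0>0$ such that, for $0<\gamma<\gamma_0$, eqs. (1)–(2) have a causal solution with the following properties.*

*(a) Uniformly in $(k_x,k_y)\ne0$, including the Fermi lines,*

$$A_0=\mu^{\zeta}e^{O(\gamma)},\qquad B_0=\mu^{\zeta'}e^{O(\gamma)}.$$

*(b) At the saddle point, $Z(\omega)=\ell^{-\zeta}e^{O(\gamma)}$ uniformly for $\ell\ge1$.*

*(c) At the saddle point, as $\omega\to0^+$,*

$$\int_{-\omega}^{\omega}|\operatorname{Im}\Sigma^R(x)|\,dx\asymp\gamma\,\omega^2\ell^{\,\zeta-1}.$$

*(d) The exponents are independent of $U$ and $\chi$, are analytic in $\gamma$, and satisfy*

$$\zeta=\alpha-\alpha(2\alpha+\beta)+O(\gamma^3),\qquad\zeta'=\beta-\beta(\alpha+2\beta)+O(\gamma^3).\tag{3}$$

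Here $\asymp$ means bounded above and below by constant multiples. Constants may depend on $U$ and $\chi$ unless they are called absolute. Sections 3–5 contain the proof.

## 3. Convolutions near the Saddle Point

### 3.1 The Basic Estimate

Let $D^j=\partial_a^{j_1}\partial_b^{j_2}\partial_\ell^{j_0}$ with all $j_i\le2$, and let

$$F^\sharp=\partial_a\partial_bF .$$

When $D^j$ acts on $F^\sharp$ we require $j_1,j_2\le1$. Bounds on derivatives hold almost everywhere. We use the following notation.

- $f\prec m$ means $|D^jf|\le Cm$ for all $j$.
- $F^\sharp\prec_\rho m$ means $|D^jF^\sharp|\le Cm$ for all $j$, with an additional factor $e^{-\rho r_-}$ when $j_0\ge1$.
- A positive weight $m$ is *tempered* if it changes by at most a factor $Ce^{3\sigma d}$ over a distance $d$ in $(a,b,\ell)$. Here $\sigma$ is a small absolute constant, fixed in the next proof.
- $m^\circ$ is the value of $m$ at $(a,b,a+b)$, where $|\omega|=|\varepsilon|$.

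**Lemma 1.** *Let $m_1,m_2$ be tempered.*

*(i) If $f\prec m_1/(|\omega|+|\varepsilon|)$ and $f'\prec m_2/(|\omega|+|\varepsilon|)$, then*
$$(f*f')^\sharp\prec_{1/3}m_1^\circ m_2^\circ e^{-r_+/3}.$$

*In the next two parts $w$ is even in each variable and $w^\sharp\prec_{1/4}m_2$.*

*(ii) If $f$ is odd in $\omega$ and $f\prec m_1|\omega|/(\omega^2+\varepsilon^2)$, then*
$$(w*f/\omega)^\sharp\prec_\sigma m_1^\circ m_2^\circ e^{-\sigma r_+}.$$

*(iii) If $f$ is odd in $k_x$ and in $k_y$, and $f\prec m_1|\varepsilon|/(\omega^2+\varepsilon^2)$, then*
$$(w*f/\varepsilon)^\sharp\prec_\sigma m_1^\circ(m_2^\circ+m_2).$$

The left sides are defined by the bilinear series constructed below. They are the ordinary convolutions when $f,f'$ in (i), or $w$ in (ii) and (iii), have bounded momentum support.

*Proof.* For $s=(s_1,s_2,s_0)\in\mathbb Z^3$, an *$s$-bump of size $M$* is a function supported in $|k_x|\le Ce^{-s_1}$, $|k_y|\le Ce^{-s_2}$, $|\omega|\le Ce^{-s_0}$, whose ordinary derivatives of orders $j_i\le2$ are bounded by $Me^{j\cdot s}$. We need two facts.

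(F1) The convolution of an $s$-bump of size $M$ with a $t$-bump of size $M'$ is a $v$-bump, with $v_i=\min(s_i,t_i)$, of size $CMM'\exp[-\sum_i\max(s_i,t_i)]$. To see this, put each derivative on the factor that is wider in that variable.

(F2) For a $v$-bump $F$, the function $D^jF^\sharp$ vanishes unless $v_1\le a+C$, $v_2\le b+C$ and $v_0\le\ell+C$. There it is $O(Me^{-(a-v_1)-(b-v_2)})$, with a further factor $e^{-(\ell-v_0)}$ if $j_0\ge1$. If $F$ is odd in $\omega$, the same holds for $F/\omega$ with size $Me^{v_0}$. If $F$ is odd in $k_x$ and $k_y$, it holds for $F/\varepsilon$ with size $Me^{v_1+v_2}$. The last two statements follow from $(u\partial_u)^i(F/u)=O(|u|\sup|F''|)$ for odd $F(u)$ and $i=1,2$.

*Decomposition.* Choose a smooth $\psi\ge0$ supported in $[-1,1]$ with $\sum_i\psi(\cdot-i)=1$. Write $n_s=s_1+s_2$ and $r_s=n_s-s_0$. We split $f$ into the bumps

$$f_s=\psi(a-s_1)\psi(b-s_2)\psi(\ell-s_0)f,$$

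and $f'$ in the same way. For $w$ we first set

$$w_{t_1t_2}=\int_{-\infty}^a\!\int_{-\infty}^b\psi(a'-t_1)\psi(b'-t_2)\,w^\sharp\,db'da'.$$

With $\Psi=\sum_{i\ge n_t}\psi(\ell-i)$, we split this into the pieces

$$\psi(\ell-t_0)\,w_{t_1t_2}\quad(t_0<n_t),\qquad \int_{-\infty}^\ell\psi(\ell'-t_0)\,\partial_{\ell'}(\Psi w_{t_1t_2})\,d\ell'\quad(t_0\ge n_t-1).$$

Each piece $w_t$ is an even $t$-bump of size $Cm_2(t)e^{-(r_t)_-/4}$.

*Sizes.* Put $d_i=|s_i-t_i|$, $d=\sum_id_i$, $d^+=n_t-n_v$ and $d^-=n_s-n_v$. Then $d_1+d_2=d^++d^-$. We omit the weights for the moment.

In case (i), (F1) gives the size

$$e^{\,n_v+v_0-\max(s_0,n_s)-\max(t_0,n_t)}\le\min\left(e^{r_v-d_0},\,e^{-r_v-d_1-d_2}\right)\le e^{-|r_v|/2-d/4}.$$

In case (ii), $f_s$ has size $e^{n_s-|r_s|}$. After division by $\omega$ the convolution has size $e^{-E}$, where

$$E=|r_s|+d_0+d^++\tfrac14(r_t)_- .$$

We have $(r_v)_+\le|r_s|+d_0$, $(r_v)_-\le(r_t)_-+d^+$ and $d^-\le|r_s|+d_0+(r_v)_-$. Hence $|r_v|+d\le CE$.

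In case (iii), $f_s$ has size $e^{n_s-2(r_s)_+}$. After division by $\varepsilon$ we get $e^{-E'}$, where

$$E'=|r_s|+d^-+d^++(t_0-v_0).$$

If $s_0\le t_0+3$, then $|r_v|+d\le C(E'+1)$. The same holds if $t_0\ge n_t-1$, because then $s_0-t_0\le|r_s|+d^-+1$. The remaining terms of case (iii) will be called exceptional.

*Summation.* All other terms decay exponentially in $|r_v|+d$. Moreover

$$r=r_v+(a-v_1)+(b-v_2)-(\ell-v_0).$$

By (F2) their sum is therefore $O(e^{-cr_+})$, and $O(e^{-c|r|})$ if $j_0\ge1$. The rate $c>0$ is absolute, and in case (i) it can be any number below $\frac12$. Moving the weights to $(a,b,a+b)$ lowers the rates by $C\sigma$. We fix $\sigma<\frac16$ so small that the stated rates survive.

An exceptional term has $t_0<n_t-1$ and $s_0>t_0+3$, so it is supported where $|\ell-t_0|\le2$. Only five values of $t_0$ can contribute. The sum over the other indices converges, by $e^{-E'}$ and (F2), and gives $Cm_1^\circ m_2$. Finally, $r_t>0$ implies $r_-\le d^++C$, which supplies the factor $e^{-\sigma r_-}$. ∎

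### 3.2 Free Polarization and One-Loop Constants

For $q_x,q_y>0$, the energies $\varepsilon_k$ and $\varepsilon_{k+q}$ have opposite signs on four half-strips. One of them is $(k_x,k_y)=(q_x\xi,-q_y\eta)$ with $\xi>0$ and $0<\eta<1$. On it,

$$|\varepsilon_k|+|\varepsilon_{k+q}|=\varepsilon_q(\xi+1-\eta),\qquad d^2k=\varepsilon_q\,d\xi\,d\eta .\tag{4}$$

The excitation energy $x$ thus has density $2\kappa\min(1,x/|\varepsilon_q|)$, with $\kappa=1/2\pi^2$. Integrating against $x/(x^2+\nu^2)$ gives the known free bubble [1,2]. With $z=|\nu/\varepsilon_q|$,

$$\Pi_0(q,0)-\Pi_0(q,\nu)=Q(z)=\kappa\left[\ln(1+z^2)+2z\arctan\frac1z\right],\qquad Q'=2\kappa\arctan\frac1z .$$

The function $Q^\sharp=\partial_r^2Q$ and its derivatives are $O(e^{-|r|})$.

We split any propagator as $G=G_\omega+G_\varepsilon$, where $G_\omega$ is odd and $G_\varepsilon$ is even in $\omega$.

**Lemma 2.** *Let $\tilde A,\tilde B>0$ be constants, $\tilde G=1/(i\omega\tilde A-\varepsilon\tilde B)$ and $\tilde Q=Q(z\tilde A/\tilde B)$. The series of Lemma 1 give*

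$$\tilde\Pi^\sharp=-\frac{\tilde Q^\sharp}{\tilde A\tilde B},\qquad\left(\frac{\tilde Q*\tilde G_\omega}{i\omega}\right)^{\!\sharp}=\frac{2\kappa^2\ln2}{\tilde B}\,\Phi\!\left(r+\ln\frac{\tilde A}{\tilde B}\right),$$

$$-\left(\frac{\tilde Q*\tilde G_\varepsilon}{\varepsilon}\right)^{\!\sharp}\bigg|_{\omega=0}=\frac{\kappa^2(2\ln2-1)}{\tilde A}.$$

*Here $\tilde\Pi$ is the bubble of $\tilde G$, and $\Phi(-\infty)=1$, $\Phi(\infty)=0$, $|\Phi'(y)|\le Ce^{-\sigma|y|}$.*

*Proof.* We obtain each series as a limit of ordinary convolutions. A rescaling of the frequency then reduces the lemma to $\tilde A=\tilde B=1$.

For the bubble, multiply $\tilde G$ by $\chi(k/R)$ and let $R\to\infty$. Lemma 1(i), applied to the difference, gives convergence to the series, while $\Pi(q,0)-\Pi(q,\nu)\to Q$. So $\tilde\Pi^\sharp+Q^\sharp$ is independent of $\nu$. It vanishes as $\nu\to\infty$, and hence is zero.

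For the other two formulas, multiply $Q$ by a smooth cut-off in $(a,b)$ that equals 1 on $[-L,L]^2$ and 0 outside $[-L-1,L+1]^2$. By Lemma 1 the resulting $\sharp$-derivatives differ from the series by an amount exponentially small in the distance to the boundary of the square. Outside the square they are themselves exponentially small. The limit is unchanged by translating the square, so it depends only on $r$.

Let $c_A,c_B$ be the static values. Integrating over the $(a,b)$ plane gives $4L^2c_{A,B}+O(L)$. This integral also equals the value of the quotient at $k=0$, which we compute by differentiating under the convolution integral. Using $d^2q=4|\varepsilon|\,da\,db$, we find

$$c_A=-\frac1{\pi^3}\int_0^\infty Q\,\operatorname{Re}\tilde G^2\,dz,\qquad c_B=-\frac1{\pi^3}\int_0^\infty Q\,\operatorname{Re}(\tilde G^2+2\tilde G^3)\,dz,$$

where $\tilde G=1/(iz-1)$. The two real parts are the derivatives of $z/(1+z^2)$ and of $z/(1+z^2)-2z/(1+z^2)^2$. Integrating by parts and putting $z=\cot u$,

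$$c_A=\frac{2\kappa}{\pi^3}\int_0^{\pi/2}u\cot u\,du=2\kappa^2\ln2,$$

$$c_B=c_A-\frac{2\kappa}{\pi^3}\int_0^{\pi/2}u\sin2u\,du=\kappa^2(2\ln2-1).$$

The properties of $\Phi$ follow from Lemma 1(ii). ∎

The factor $\ln2$ is familiar from second-order theory [4,5,10]. The sign of $c_B$ agrees with [10], while the momentum coefficient printed in [5] is different.

## 4. The Self-Consistent Solution

### 4.1 Trial Self-Energies

Take $0<\theta\ll\delta\ll\sigma$. The letter $\lambda$ stands for any factor $C\mu^{C\delta}$ in which the constant in the exponent is absolute. We fix $\delta$ so that every such factor below is at most $C\mu^\sigma$. No constant depends on $\theta$ or $\gamma$.

Let $\mathcal K$ be the set of causal self-energies with $A=B=1$ unless $a,b>0$, and with

$$A^\sharp\prec_\sigma\theta N^{-2}\mu^\sigma e^{-\sigma r_+},\qquad B^\sharp\prec_\sigma\theta N^{-2}\mu^\sigma e^{\sigma r_+},\tag{5}$$

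$$-\theta N^{-2}\mu^{-1/2}\le A_0^\sharp,\ B_0^\sharp\le\theta N^{-2}\mu^\delta .\tag{6}$$

In (5) the constant in $\prec_\sigma$ is 1. The set $\mathcal K$ is convex and contains $\Sigma=0$. By the Arzelà–Ascoli and Montel theorems it is compact for locally uniform convergence on $k_xk_y\omega\ne0$.

Fix $\Sigma\in\mathcal K$ and put $h=1/(A_0B_0)$. We recover $A$ from $A=1+\int_0^a\!\int_0^bA^\sharp$, and likewise $B$. The weight $N^{-2}\mu^{-1/2}$ is integrable over the quadrant. So (6) shows that $A_0$ and $B_0$ are increasing in $a$ and $b$ up to $O(\theta)$, and that

$$\tfrac12\le A_0,B_0\le2\mu^\delta,\qquad h(a',b')\ge\tfrac12h(a,b)\quad(a'\le a,\ b'\le b).\tag{7}$$

Integrating (5) gives

$$D^jA_0,\ D^jB_0=O(\theta\mu^{\sigma-1})\quad(j\ne0),\qquad A-A_0,\ B-B_0\prec\theta N^{-2}\mu^\sigma e^{\sigma r_+}.\tag{8}$$

Causality gives $A\ge1$, and (8) gives $B\ge\frac14$ for $r\le0$. Thus $\omega^2A^2+\varepsilon^2B^2\ge c(\omega^2+\varepsilon^2)$, and

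$$G_\omega\prec\frac{\lambda|\omega|}{\omega^2+\varepsilon^2},\qquad G_\varepsilon\prec\frac{\lambda e^{\sigma r_+}|\varepsilon|}{\omega^2+\varepsilon^2}.\tag{9}$$

We compare $G$ with two simpler propagators by interpolating $(A,B)$ linearly.

- Let $G^{\rm qp}=\chi/(i\omega A_0-\varepsilon B_0)$. Then $G-G^{\rm qp}$ obeys (9) multiplied by $N^{-2}\mu^\sigma e^{\sigma r_+}$.
- Fix a base point $(\tilde a,\tilde b)$, mark static values there by a tilde, and put $\Delta=|a-\tilde a|+|b-\tilde b|$. Then $G-\tilde G$ obeys (9) multiplied by $\tilde\lambda\tilde\mu^{\sigma-1}(1+\Delta)^Ce^{\sigma r_+}$.

The second bound includes the effect of the cut-off, because $\chi\ne1$ only where $\mu\le C$, and there $\tilde\mu\le C(1+\Delta)$. All these weights are tempered.

### 4.2 The Polarization

By causality $G$ has a positive spectral measure of mass $\chi$. Hence

$$\Pi(q)=\int\frac{2x\,dS_q(x)}{x^2+\nu^2},\qquad S_q\ge0,\tag{10}$$

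and in particular $P\ge1/U$.

Lemma 1(i) gives $\Pi^\sharp\prec_{1/3}\lambda e^{-r_+/3}$. We integrate this over $a$ and $b$ as needed. Every derivative of $P$ containing $\partial_\ell$, or both $\partial_a$ and $\partial_b$, then satisfies

$$D^jP=O\big(\lambda(1+r_+)\big),\tag{11}$$

with an extra factor $e^{-r_-/3}$ if $j_0\ge1$. Comparison with $\tilde G$ and Lemma 2 give

$$\Pi^\sharp+\tilde h\tilde Q^\sharp\prec_{1/3}\tilde\lambda\tilde\mu^{\sigma-1}(1+\Delta)^Ce^{-r_+/3}.\tag{12}$$

At $\nu=0$ the function $\tilde Q^\sharp$ vanishes identically. Taking the base point at $q$, we get $D^j\Pi^\sharp(q,0)=O(\lambda\mu^{\sigma-1})$. We integrate this in $b$ and restore the frequency with (11):

$$\partial_a^iP=O\!\left(\frac{\lambda\mu^\sigma N(1+r_+)}{1+a}\right),\qquad i=1,2.\tag{13}$$

The same holds with $a$ and $b$ exchanged.

We next find the value of $P$. By Lemma 1(i), replacing $G$ by $G^{\rm qp}$ changes $\Pi^\sharp$ by $O(\lambda N^{-2}\mu^\sigma)$, and therefore changes $\Pi$ by $O(\lambda\mu^\sigma)$. The static bubble of $G^{\rm qp}$ is

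$$\int_{\varepsilon_k\varepsilon_{k+q}<0}\frac{d^2k}{(2\pi)^2}\,\frac{(\chi/A_0)_k\,(\chi/A_0)_{k+q}}{|\varepsilon B_0/A_0|_k+|\varepsilon B_0/A_0|_{k+q}} .\tag{14}$$

Consider the half-strip (4). The part $\xi\le1$ contributes $O(\lambda)$. For $\xi=e^{a-a'}\ge1$ we replace $A_0,B_0$ by their values at $(a',b)$, and $\chi$ by 1. By (8), the error per unit $da'\,d\eta$ is at most

$$\lambda\,\mu(a',b)^{\sigma-1}\big(1+|\ln\eta(1-\eta)|\big)^C .$$

What remains is $h(a',b)\,d\xi\,d\eta/(\xi+1-\eta)$. Adding the four half-strips,

$$P(q,0)=\kappa J+O(\lambda N\mu^{\sigma-1}),\qquad J=1+\int_0^ah(a',b)\,da'+\int_0^bh(a,b')\,db'.\tag{15}$$

We define the running coupling

$$g=h/J .$$

By (7), $J\ge N/\lambda$ and $0<g\le C/N$.

We also need a lower bound on $P$ on the whole support of $\varphi$. There we keep only $|k_x|,|k_y|\le\frac18$ and $\frac14<\eta<\frac34$ in (14), so that both cut-offs equal 1. This bounds (14) below by $(a+b-C)/\lambda$. Together with $P\ge1/U$, it gives $P(q,0)\ge N/\lambda$.

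By (11), $|P(q,\nu)-P(q,0)|\le\lambda(1+r_+)^2$. If the right side is below $P(q,0)/2$ we use this bound, and otherwise we use $P\ge1/U$. In both cases

$$1/P\le\lambda(1+r_+)^2/N\qquad\text{on the support of }\varphi .\tag{16}$$

### 4.3 The Effective Interaction

Write

$$w^\sharp=-\varphi\,\Pi^\sharp/P^2+R .$$

Each term of $D^jR$ is $1/P$ times a product of ratios $D^iP/P$ and derivatives of the two factors of $\varphi$. One factor carries $\partial_a$, and a different factor carries $\partial_b$.

By (11), (13) and (16), these two factors are bounded by $\lambda\mu^\sigma/(1+a)$ and $\lambda\mu^\sigma/(1+b)$, up to powers of $1+r_+$. Any further factor is bounded by $\lambda(1+r_+)^C$. Since $(1+a)(1+b)\ge\mu N/2$,

$$R\prec_{1/4}\lambda N^{-2}\mu^{2\sigma-1}(1+r_+)^C,\qquad w^\sharp\prec_{1/4}\lambda N^{-2}(1+r_+)^C.\tag{17}$$

By (8), the gradient of $J$ is $O(\lambda N\mu^{\sigma-1})$. Together with (11), (13) and (15), this shows that $\varphi/P^2$ equals $(\kappa\tilde J)^{-2}$ up to a relative error $\tilde\lambda\tilde\mu^{\sigma-1}(1+\Delta+r_+)^C$. The derivatives obey the same bound. Using (12), we obtain

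$$w^\sharp-\frac{\tilde h}{\kappa^2\tilde J^2}\,\tilde Q^\sharp\prec_{1/4}\tilde\lambda\tilde N^{-2}\tilde\mu^{2\sigma-1}(1+\Delta+r_+)^C .\tag{18}$$

### 4.4 The Self-Energy

Let $\hat\Sigma$ be the right side of the last equation in (2). Its coefficients are

$$\hat A=1+\gamma\,\frac{w*G_\omega}{i\omega},\qquad\hat B=1-\gamma\,\frac{w*G_\varepsilon}{\varepsilon}.$$

They are real and even, and they equal 1 when $|k_x|$ or $|k_y|$ exceeds $\frac58$. Lemma 1, with (9) and (17), gives (5) for $\hat\Sigma$ with $C\gamma$ in place of $\theta$.

Now take the base point at the external momentum. Replace $G$ by $\tilde G$ and $w^\sharp$ by the main term of (18). Lemma 1 bounds the errors, and Lemma 2 evaluates the main terms. Since $\lambda\mu^{2\sigma-1}\le C\mu^{-1/2}$,

$$\hat A_0^\sharp=\alpha A_0g^2+O(\gamma N^{-2}\mu^{-1/2}),\qquad\hat B_0^\sharp=\beta B_0g^2+O(\gamma N^{-2}\mu^{-1/2}),\tag{19}$$

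$$\partial_\ell\hat A^\sharp=-\alpha A_0g^2\,\Phi'\!\left(r+\ln\frac{A_0}{B_0}\right)+O(\gamma N^{-2}\mu^{-1/2}e^{-\sigma|r|}).\tag{20}$$

The main terms of (19) lie between 0 and $C\gamma\mu^\delta N^{-2}$. So (6) also holds for $\hat\Sigma$ with $C\gamma$ in place of $\theta$.

It remains to check causality. The map $t\mapsto U^2t/(1+Ut)$ preserves the upper half-plane and the positive axis. Therefore $U-1/P$ is a Stieltjes function of $\nu^2$ that vanishes at infinity, and it has a representation of the form (10). The frequency convolution of $2x/(x^2+\nu^2)$ with $1/(i\omega-E)$ is $1/(i\omega-E-x\operatorname{sgn}E)$, which is causal. The remaining part $U\varphi$ of $w$ adds a real term independent of $\omega$. Hence $\hat\Sigma$ is causal.

With $\theta=C\gamma$ and $\gamma$ small, $\Sigma\mapsto\hat\Sigma$ maps $\mathcal K$ into itself. The map is continuous by dominated convergence. For this we use $|G|\le C/(|\omega|+|\varepsilon|)$ in the bubble, $0\le U-1/P\le\min(U,C/|\nu|)$ in the dynamic part of $\hat\Sigma$, and (9) in its static part.

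The Schauder–Tychonoff theorem now gives a solution of (1)–(2). By (5) it extends continuously to $k_xk_y=0$ for $\omega\ne0$. Everything that follows holds for every solution in $\mathcal K$.

## 5. The Scaling Equations

### 5.1 The Exponents

For a solution, the hats in (19) can be dropped. Put $f_A=(\ln A_0)^\sharp$ and $f_B=(\ln B_0)^\sharp$. Let $I_a$ and $I_b$ denote integration from 0 in the indicated variable. Up to errors $O(\gamma N^{-2}\mu^{-1/2})$, eq. (19) becomes

$$f_A=\alpha g^2-(I_af_A)(I_bf_A),\qquad f_B=\beta g^2-(I_af_B)(I_bf_B).\tag{21}$$

The definition of $g$ reads

$$\frac1g=\frac1h+\int_0^a\exp\left[\int_{a'}^aI_b(f_A+f_B)(a'',b)\,da''\right]da'+(a\leftrightarrow b).\tag{22}$$

Eq. (19) and the approximate monotonicity of $A_0$ give $|\partial_a\ln A_0|\le C\gamma b/[(1+a)N]$, and similarly in the other cases. Thus $|f_A|,|f_B|\le C_1\gamma N^{-2}$ for some $C_1\ge2$.

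Let $n=a+b$ and $m=\min(a,b)$. Define a map $\mathcal T$ on pairs of functions on the open quadrant by the right sides of (21), with $1/h$ omitted from (22). Neither $U$ nor $\chi$ appears in $\mathcal T$.

Consider the ball $|f_A|,|f_B|\le C_1\gamma n^{-2}$. On it, $|I_bf|\le C_1\gamma b/(an)$, so the exponent in (22) is at most $2C_1\gamma\ln(a/a')$ in modulus. The two integrals in (22) therefore add up to $n(1+O(\gamma))$, and $\mathcal T$ preserves the ball for small $\gamma$. For the actual solution we also get $g\asymp1/N$.

Suppose two pairs in the ball differ by at most $n^{-2}m^{-s}$, where $s=0$ or $\frac12$. Their integrals $I_b$ then differ by at most $Cm^{-s}b/(an)$. The exponents in (22) differ by at most $Cm^{-s}(a/a')^s\ln(a/a')$, which remains integrable in $a'$ after multiplication by $(a/a')^{2C_1\gamma}$. Hence

$$\text{the images under }\mathcal T\text{ differ by at most }C\gamma\,n^{-2}m^{-s}.\tag{23}$$

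These estimates are linear in the bound on the difference, so they also apply to sums of the two weights.

Taking $s=0$ shows that $\mathcal T$ has a unique fixed point $(f_A^*,f_B^*)$ in the ball. Since $\mathcal T$ commutes with $f\mapsto t^2f(ta,tb)$, the fixed point is homogeneous of degree $-2$. We define

$$\zeta=\int_0^1f_A^*(x,1-x)\,dx,\qquad\zeta'=\int_0^1f_B^*(x,1-x)\,dx.\tag{24}$$

The contraction also works for small complex $\gamma$, so both exponents are analytic.

The first iterate from zero is $(\alpha,\beta)/n^2$. Inserting it gives $(I_af_A)(I_bf_A)=\alpha^2/n^2$ and

$$\frac1g=n\left[1+(\alpha+\beta)H(a/n)+O(\gamma^2)\right],\qquad H(x)=-x\ln x-(1-x)\ln(1-x).$$

Since $\int_0^1H\,dx=\frac12$, the second iterate gives (3). This proves (d).

### 5.2 The Renormalization Constant $Z$

Restoring $1/h$ in (22) changes $g^2$ by $O(n^{-2}m^{-1/2})$, because $1/h\le4\mu^{2\delta}$. The actual pair $f=(f_A,f_B)$ therefore satisfies

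$$f=\mathcal Tf+O(\gamma n^{-2}m^{-1/2}).$$

By (23), a bound $|f-f^*|\le n^{-2}(u+u'm^{-1/2})$ implies the same bound with $(u,u')$ replaced by $(u/2,\,u'/2+C\gamma)$. Iterating,

$$|f-f^*|\le C\gamma\,n^{-2}m^{-1/2}.$$

We now integrate $f_A$ over $[0,a]\times[0,b]$. The strip $\min(a',b')\le1$ contributes $O(\gamma)$, since $|f_A|\le C_1\gamma N^{-2}$. This settles the case $m\le1$.

For $m>1$, replacing $f_A$ by $f_A^*$ in the rest of the rectangle costs $O(\gamma)$. So does replacing that region by $1\le a'+b'\le m$. By homogeneity, the integral of $f_A^*$ over the last region is exactly $\zeta\ln m$. Thus

$$\ln A_0=\zeta\ln\mu+O(\gamma),\qquad\ln B_0=\zeta'\ln\mu+O(\gamma).$$

The limits $a\to\infty$ or $b\to\infty$ give the Fermi lines, and (a) follows.

At the saddle point, (5) gives

$$A(0,\omega)=1+\iint_{a+b<\ell}A_0^\sharp\,da\,db+O(\gamma\ell^{\sigma-1}).$$

The triangle contains the square $[0,\ell/2]^2$ and is contained in $[0,\ell]^2$. By the lower bound in (6),

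$$A_0(\ell/2,\ell/2)-C\gamma\le A(0,\omega)\le A_0(\ell,\ell)+C\gamma .$$

Together with (a), this proves (b).

### 5.3 Imaginary Part of the Self-Energy

Integrate (20) over the quadrant. The error term contributes $O(\gamma\ell^{-3/2})$.

In the main term use the variables $x=a/n$ and $y=r+\ln(A_0/B_0)$. At fixed $x$, the operator $n\partial_n$ applied to $\ln A_0$ or $\ln B_0$ gives $O(\gamma)$, and applied to $\ln g$ it gives $O(1)$. Hence, for $|n-\ell|\le\ell/2$, the amplitude and the Jacobian equal their values at $n=\ell$ up to a relative error $O((|y|+\ln\ell)/\ell)$. The rest of the integral is exponentially small. Since $-\int\Phi'dy=1$,

$$\partial_\ell A(0,\omega)=(1+o(1))\,\alpha\ell\int_0^1(A_0g^2)\big(x\ell,(1-x)\ell\big)\,dx\asymp\gamma\,\ell^{\,\zeta-1}.\tag{25}$$

Let $d\rho(x)=\pi^{-1}|\operatorname{Im}\Sigma^R(x)|\,dx$ be the spectral measure of $\Sigma$ at the saddle point. Then

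$$\partial_\ell A(0,\omega)=2\omega^2\int\frac{d\rho(x)}{(x^2+\omega^2)^2}.\tag{26}$$

Keeping only $|x|\le\omega$ gives the upper bound in (c).

By that upper bound, the region $|x|>K\omega$ contributes at most $C\gamma\ell^{\zeta-1}K^{-2}\ln K+O(\omega^2)$ to (26). For a large fixed $K$ and small $\omega$, this is less than half of (25). Therefore $\rho([-K\omega,K\omega])\ge c\gamma\omega^2\ell^{\zeta-1}$, and a rescaling of $\omega$ gives the lower bound. This proves (c) and completes the proof of the Theorem. ∎

## 6. Summary of the Results

- The vanishing of $Z$ predicted in [3] is proved for the self-consistent screened theory, but with a different law. The running coupling falls as the inverse of the logarithm, so the power $\Lambda^\zeta$ is replaced by $[\ln(1/\Lambda)]^{-\zeta}$.
- Quasiparticles survive at every other point of the Fermi lines. On approaching the saddle point their weight falls as $[\ln(1/|\mathbf k|)]^{-\zeta}$.
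- The effective mass $A_0/B_0$ diverges as $[\ln(1/|\mathbf k|)]^{\zeta-\zeta'}$, where $\zeta-\zeta'=\gamma-2(4\ln2-1)\gamma^2+O(\gamma^3)$.
- The mean damping at the saddle point, multiplied by $Z$, is of order $\gamma\omega/\ln(1/\omega)$. The quasiparticle pole thus disappears although the damping is weaker than marginal.

**Open problems:**

- The proof requires small $\gamma$, and $\gamma_0$ has not been evaluated. The value $\gamma=\frac12$ of spin-$\frac12$ electrons is not shown to be covered.
- The Theorem concerns eqs. (1)–(2), which contain no vertex corrections. In the Hubbard model the particle-particle ladder is important [4,5], so the results neither confirm nor contradict [9].
- The exponents are the same for all solutions in $\mathcal K$. Uniqueness of the solution, its stability against symmetry breaking, and the effect of curved Fermi lines remain to be established.
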